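\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\def\E{{\mathcal E}}
\def\U{{\mathcal U}}
\def\Pol{{\mathcal P}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{sect}[thm]{}

\title[Elliptic factors of superelliptic jacobians]{Elliptic factors of superelliptic jacobians with transcendental moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}

Let $\bar{\Q}\subset\C$ be the field of algebraic numbers. A complex abelian variety is called {\sl totally split} if it is isogenous to a product of elliptic curves. We call a finite subset of $\PP^1(\C)$ {\sl transcendental} if some four of its points have transcendental cross-ratio. If a curve cannot be defined over $\bar{\Q}$ then each of its nonconstant maps to $\PP^1$ has transcendental branch locus.

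Fix integers $m\ge 2$, $n\ge 3$ and a square-free polynomial $f(x)\in\C[x]$ of degree $n$. The smooth projective model $C_{f,m}$ of $y^m=f(x)$ has genus
$$g=\frac{(m-1)(n-1)+1-\gcd(m,n)}{2}.$$
Its branch locus over the $x$-line consists of the roots of $f$, together with $\infty$ when $m\nmid n$. A generator $\delta$ of the covering group acts on the jacobian $J(C_{f,m})$. The identity component of the kernel of $\Phi_m(\delta)$, where $\Phi_m$ is the $m$th cyclotomic polynomial, is denoted by $J^{(f,m)}$.

Ekedahl and Serre \cite{ES} asked whether curves with totally split jacobian have bounded genus. The question is open, and the largest known genus is $1777$ \cite{Auffarth}. Xue and Zarhin \cite{XZ} bounded from below the center of the Hodge group of $J^{(f,q)}$ for prime powers $q$. They deduced that $J(C_{f,m})$ is never totally split if $\gcd(m,n)=1$ and $m$ does not divide $24$. For the divisors of $24$ the center gives no obstruction, because it may come from CM elliptic curves.

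Moonen and Oort \cite[Question 6.6]{MO} raised the corresponding problem for positive-dimensional families; see \cite{PR,ST} for examples and for families of Galois covers. The known general bounds concern families that fill out a special subvariety of the moduli space of abelian varieties. Lu and Zuo \cite{LZ} excluded, for $g>11$, families of jacobians isogenous to a power of a single varying elliptic curve. Chen, Lu and Zuo \cite{CLZ} excluded positive-dimensional special subvarieties of the superelliptic locus for $g\ge 8$. A recent preprint of J.~Chen \cite{Chen} does so for the whole Torelli locus and $g\ge 1000$. These results do not settle the problem. Indeed, a one-parameter family with $r$ mutually non-isogenous varying elliptic factors traces an a priori arbitrary curve in a product of $r$ modular curves, and such a curve need not be special.

The aim of this paper is to bound the genus for all superelliptic curves with $m\ge3$ and transcendental moduli. We assume nothing about the elliptic factors, the degrees of the isogenies or the base of the family.

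\begin{thm}
\label{main}
Assume that $m\ge 3$ and the branch locus of $C_{f,m}$ is transcendental. If $m=3$ or $6$, assume that $n\ge 14$. If $m=4$, assume that $n\ge 17$. Then $J(C_{f,m})$ contains a simple abelian subvariety of dimension $\ge 2$ that cannot be defined over $\bar{\Q}$.
\end{thm}

\begin{cor}
\label{genus}
Suppose that $m\ge 3$ and $g>30$. If $J(C_{f,m})$ is totally split then $C_{f,m}$ can be defined over $\bar{\Q}$. In particular, there is no non-isotrivial family of such curves whose geometric generic fiber has totally split jacobian.
\end{cor}

\begin{proof}
Among the pairs $(m,n)$ left out of Theorem \ref{main}, the largest genus is $30$; it occurs for $(6,13)$. This gives the first assertion. The algebraic closure of the function field of a complex variety is isomorphic to $\C$, and the generic fiber of a non-isotrivial family has no model over $\bar\Q$. This gives the second one.
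\end{proof}

\begin{ex}
The number $30$ cannot be replaced by anything smaller than $10$. Let $f(x)=(x^3-1)(x^3-s)$ with $s$ transcendental. Then $C_{f,6}$ has genus $10$ and
$$J(C_{f,6})\sim J(C_{f,2})\times J(C_{f,3})\times J^{(f,6)}.$$
The automorphism $\delta$ acts on the tangent space of $J^{(f,6)}$ as a scalar, so this fourfold is isogenous to a power of a CM elliptic curve. The factor $J(C_{f,3})$ is isogenous to the product of the jacobians of the curves $y^3=w^i(w-1)(w-s)$, $i=0,1,2$, which have genera $1,1,2$. Finally, a genus $2$ curve with an automorphism of order $3$ is bielliptic. Hence $J(C_{f,6})$ is totally split.
\end{ex}

Theorem \ref{main} is deduced from the following statement about the primitive part.

\begin{thm}
\label{mainnew}
Assume that $m\ge 3$, $(m,n)\ne(10,3)$ and the branch locus of $C_{f,m}$ is transcendental. If $m=3,4,6$, assume that $n\ge 14, 17, 25$ respectively. Then $J^{(f,m)}$ contains a simple abelian subvariety of dimension $\ge2$ that cannot be defined over $\bar{\Q}$.
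\end{thm}

The method applies to an arbitrary cyclic cover $C\to\PP^1$ of degree $m$. Let $P\subset J(C)$ be the identity component of $\ker\Phi_m(\delta)$. If $\zeta$ is a primitive $m$th root of unity, the {\sl signature} of $\zeta$ is the pair $(a,b)$ of multiplicities of $\zeta$ and $\bar\zeta$ as eigenvalues of $\delta$ on the differentials of the first kind.

\begin{thm}
\label{maincyclic}
Let $C\to\PP^1$ be a cyclic cover of degree $m\ge3$ with transcendental branch locus. Suppose that some primitive $m$th root of unity has signature $(a,b)$ with
$$a\ge 4,\qquad b-a\ge\max(5,m-1).$$
Then $P$ contains a simple abelian subvariety of dimension $\ge2$ that cannot be defined over $\bar{\Q}$.
\end{thm}

\begin{ex}
Let $C$ be a cyclic triple cover with $n_1$ branch points of exponent $1$ and $n_2$ of exponent $2$. Then $a+1=(n_1+2n_2)/3$ and $b-a=(n_1-n_2)/3$. Therefore, if $|n_1-n_2|>12$ and $J(C)$ is totally split then $C$ can be defined over $\bar\Q$.
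\end{ex}

\begin{rem}
Up to sign, the numbers $(b-a)/2$ are the values of the function that controls the center of the Hodge group in \cite{XZ}. A varying elliptic curve contributes equally to $a$ and $b$, so the center has to be carried by the constant part of the family. We show that this forces all the branch points to move according to one equation $\dot z^2=u(z,t)$, where $u$ is a quartic in $z$. The elliptic factors then become common eigenfunctions of a family of second order differential operators. These operators must commute, which makes $u$ independent of $t$ for a suitable parameter $t$. The resulting families have too few degenerate fibers to provide a pole for every $j$-invariant.
\end{rem}

\begin{rem}
Our results do not answer the question of Ekedahl and Serre itself, since they say nothing about curves over $\bar\Q$. They also leave out the hyperelliptic case $m=2$, where $a=b$.
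\end{rem}

Here is the plan of the paper. Section \ref{covers} describes the Gauss--Manin connection of a family of cyclic covers. Section \ref{families} deals with families whose varying factors are elliptic curves. In Section \ref{sectmain} we derive the main theorems from a statement that is proved in Sections \ref{operators} and \ref{cusps}.

\section{Cyclic covers}
\label{covers}

\begin{sect}
Let $T$ be a disc with coordinate $t$, and $\M$ the field of meromorphic functions on $T$. We replace $T$ by a smaller disc whenever convenient; this does not change the rank of any matrix over $\M$. Let $\Pol_d\subset\M[x]$ be the space of polynomials of degree $\le d$. A dot stands for $\partial/\partial t$ and a prime for $\partial/\partial x$.

Let $z_1,\dots,z_N$ be holomorphic functions on $T$ with pairwise distinct values, and put $\theta_j=\dot z_j$. {\sl We always assume that some cross-ratio of the $z_j$ is nonconstant.} Consider the family of smooth projective curves
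$$y^m=\prod_{j=1}^N(x-z_j)^{e_j},\qquad m\nmid e_j,\quad m\mid \textstyle\sum_j e_j,\quad \gcd(m,e_1,\dots,e_N)=1 .$$
They are unramified over $x=\infty$. For $k\in(\Z/m\Z)^*$ let $\mu_j$ be the fractional part of $ke_j/m$. We call it the {\sl weight} of $z_j$; note that $1/m\le\mu_j<1$. Put
$$\Psi=\prod_j(x-z_j)^{-\mu_j},\qquad a=a_k=\sum_j\mu_j-1,\qquad b=b_k=a_{-k}=N-2-a .$$
Then $\Psi$ is a rational function on the curve and an eigenvector of $\delta$.

Let $\HH=\HH_k$ be the corresponding eigenspace of the first de Rham cohomology over $\M$. It consists of the forms of the second kind $G\Psi\,dx$, $G\in\M(x)$, modulo the forms $(G\Psi)'dx$. The Gauss--Manin connection $\nabla$ is induced by $\partial/\partial t$. The Hodge subspace is
$$F=\{[R]\mid R\in\Pol_{a-1}\},\qquad [R]:=\text{the class of }R\Psi\,dx .$$
Thus the pairs $(a_k,b_k)$ are the signatures of Section \ref{intro}. For $R\in\Pol_{a-1}$ let $[R]^\flat$ be the class of $R\dot\Psi\,dx$, so that $\nabla[R]=[\dot R]+[R]^\flat$. The kernel of the Kodaira--Spencer map $F\to\HH/F$ is identified with
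$$K=K_k=\{R\in\Pol_{a-1}\mid [R]^\flat\in F\}.$$
We will often use the formulas
\begin{equation}
\label{logder}
\frac{\Psi'}{\Psi}=-\sum_j\frac{\mu_j}{x-z_j},\qquad
\frac{\dot\Psi}{\Psi}=\sum_j\frac{\mu_j\theta_j}{x-z_j}.
\end{equation}
\end{sect}

\begin{defn}
A {\sl relation of degree $d$} is a nonzero pair $(R,Q)\in\Pol_d\times\Pol_{d+2}$ such that $\theta_jR(z_j)+Q(z_j)=0$ for all $j$.
\end{defn}

\begin{rems}
\label{relations}
(i) By a {\sl change of coordinate} we mean a fractional linear substitution in $x$ that depends holomorphically on $t$ and keeps all the $z_j$ finite. It changes the velocities $\theta_j$, viewed as tangent vectors, by the values of a vector field on $\PP^1$. Regarding $R$ and $Q$ as binary forms of degrees $d$ and $d+2$, we see that the existence of a relation of degree $d$ does not depend on the coordinate.

(ii) If $w\in\Pol_2$ then the flow of the Riccati equation $\dot x=w$ gives a change of coordinate that makes all its solutions constant. Since some cross-ratio varies, there are no relations of degree $0$.

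(iii) If $(R,Q)$ is a relation of degree $d<N-2$ then $R\neq0$. If $(R_1,Q_1)$ and $(R_2,Q_2)$ are relations of degrees $d_1,d_2$ with $d_1+d_2+2<N$ then $R_1Q_2=R_2Q_1$, since the difference vanishes at all the $z_j$.

(iv) If $G\in\M(x)$ has a pole of order $e\ge 1$ at a finite point then $(G\Psi)'/\Psi$ has a pole of order exactly $e+1$ there. The form $(G\Psi)'dx$ is regular over $\infty$ if and only if $G=O(x^{a+1})$.
\end{rems}

\begin{lem}
\label{kernel}
A nonzero $R\in\Pol_{a-1}$ lies in $K$ if and only if it is the first component of a relation $(R,Q)$ of degree $a-1$. If $\nabla[R]=0$ then the form $\Psi(R\,dx+Q\,dt)$ is closed.
\end{lem}

\begin{proof}
The condition $R\in K$ means that $R\dot\Psi=(Q\Psi)'+R_0\Psi$ with $Q\in\M(x)$ and $R_0\in\Pol_{a-1}$. By Remark \ref{relations}(iv), $Q\in\Pol_{a+1}$. Dividing by $\Psi$ and taking the residue at $z_j$, we get $\theta_jR(z_j)=-Q(z_j)$.

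Conversely, if $(R,Q)$ is a relation of degree $a-1$ then $R_0:=(R\dot\Psi-(Q\Psi)')/\Psi$ is a polynomial and $R_0\Psi\,dx$ is regular over $\infty$. Hence $R_0\in\Pol_{a-1}$.

Finally, $\nabla[R]=0$ means that $R_0=-\dot R$, i.e., $\partial(R\Psi)/\partial t=(Q\Psi)'$.
\end{proof}

The next lemma is a local argument of Castelnuovo--de Franchis type. The use of such arguments for flat eigenforms of superelliptic families goes back to \cite{CLZ}.

\begin{lem}
\label{CdF}
Suppose that $K_k$ is spanned by polynomials $R$ with $\nabla[R]=0$, and that $K_{-k}\ne0$. Then $\dim K_k\le1$.
\end{lem}

\begin{proof}
Let $R_1,\dots,R_s$ be a basis of $K_k$ with $\nabla[R_i]=0$, and suppose that $s\ge2$. Let $(R_i,Q_i)$ be the corresponding relations and $\Omega_i=\Psi(R_i\,dx+Q_i\,dt)$ the corresponding closed forms. Since $K_{-k}\ne0$, there is a relation of degree $b-1$. We have $(a-1)+(b-1)+2<N$, so Remark \ref{relations}(iii) shows that all the ratios $Q_i/R_i$ coincide. Thus $\Omega_i=(R_i/R_1)\Omega_1$, and closedness gives $d(R_i/R_1)\wedge\Omega_1=0$. This means that the map
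$$\phi=(R_1:\dots:R_s):\PP^1\times T\dashrightarrow\PP^{s-1}$$
is constant on the leaves of $\Omega_1=0$. These leaves are generically transversal to the fibers over $T$. Hence the curve $Z=\phi(\PP^1\times\{t\})$ does not depend on the general point $t$.

Consider the pairs formed by the coefficient of $x^{a-1}$ in $R_i$ and the coefficient of $x^{a+1}$ in $Q_i$. They are all proportional. Since $s\ge 2$, some $\M$-linear combination $(R,Q)$ of the $(R_i,Q_i)$ is a relation of degree $a-2$. Then $R$ and $xR$ both lie in $K_k$. Therefore $\phi$ maps the general fiber birationally onto $Z$.

A suitable coordinate on the normalization of $Z$ now provides a change of coordinate after which $x$ is constant on the leaves. In this coordinate $\Omega_1=R_1\Psi\,dx$. As this form is closed, $R_1\Psi$ does not depend on $t$. Its branch points are the $z_j$, so they are constant. This is a contradiction.
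\end{proof}

\section{Families of abelian varieties}
\label{families}

\begin{sect}
\label{split}
Let $B$ be a smooth irreducible complex algebraic curve. Consider an algebraic family over $B$ of cyclic covers of $\PP^1$ of degree $m$, with $N$ marked branch points, some cross-ratio of which is nonconstant. We call the family {\sl split} if the abelian scheme $P$ is isogenous to the product of a constant abelian variety and of non-isotrivial elliptic curves over $B$. Over a small disc $T\subset B$ we are in the situation of Section \ref{covers}.

Let $E$ run through representatives of the isogeny classes of those elliptic curves. Since $\End(E)=\Z$, the first cohomology of $P$ is the direct sum of a constant variation of Hodge structure and of the variations $\mathrm{H}^1(E)\otimes\Hom^0(P,E)$. All the summands are $\delta$-stable, and $\Hom^0(P,E)$ is a vector space over $\Q[\delta]\cong\Q(\zeta_m)$. Therefore, for each $k\in(\Z/m\Z)^*$,
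\begin{equation}
\label{decomp}
\HH_k=\U_k\oplus\E_1\oplus\dots\oplus\E_r ,
\end{equation}
compatibly with $\nabla$ and the Hodge filtration. Here $F\cap\U_k$ is spanned by horizontal sections, $\E_i$ is the de Rham cohomology of an elliptic curve with nonconstant invariant $j_i\in\C(B)$, and {\sl the number $r$ does not depend on $k$}. The Kodaira--Spencer map of each $\E_i$ is nonzero. Hence $K_k$ corresponds to $F\cap\U_k$, and
$$\dim K_k=a_k-r .$$
\end{sect}

\begin{lem}
\label{spread}
Let $C\to\PP^1$ be a cyclic cover with transcendental branch locus. Suppose that every simple abelian subvariety of $P$ either is an elliptic curve or can be defined over $\bar\Q$. Then there is a split family with the same $m$ and the same exponents $e_j$. One may choose it so that all the cross-ratios that are algebraic for $C$ are constant.
\end{lem}

\begin{proof}
There is an isogeny from $P$ to the product of an abelian variety $A_0$ over $\bar\Q$ and of some elliptic curves. The cover, its branch points and the isogeny are defined over a finitely generated extension of $\bar\Q$. They spread out over a smooth irreducible $\bar\Q$-variety, on which $A_0$ and the algebraic cross-ratios are constant, while some cross-ratio is not. Restrict everything to a curve on which the latter is nonconstant. After a finite base change, the isotrivial elliptic factors become constant.
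\end{proof}

\begin{prop}
\label{rank}
For a split family and every $k\in(\Z/m\Z)^*$, either $r=\min(a_k,b_k)$ or $a_k=b_k=r+1\ge2$.
\end{prop}

\begin{proof}
We know that $r\le\min(a_k,b_k)$. If the inequality is strict then $K_k$ and $K_{-k}$ are both nonzero. Lemma \ref{CdF}, applied to $k$ and $-k$, gives $a_k=b_k=r+1$. If in addition $r=0$ then Lemma \ref{kernel} produces a relation of degree $0$, which is impossible.
\end{proof}

\begin{sect}
\label{schwarz}
Let $p$ be a point of the smooth compactification of $B$, and $\xi$ a local coordinate at $p$. Let $\tau_i$ be a ratio of periods of $\E_i$. Up to a fractional linear transformation, $\tau_i=\log\xi+(\text{a holomorphic function})$ if $j_i(p)=\infty$, and $\tau_i=\xi^\nu\cdot(\text{a unit})$ with rational $\nu>0$ otherwise. The coefficient of $\xi^{-2}$ in the Schwarzian derivative $\{\tau_i,\xi\}$ is $1/2$ in the first case and $(1-\nu^2)/2$ in the second. Therefore
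\begin{equation}
\label{cuspcrit}
j_i(p)=\infty\iff \lim_{\xi\to0}\xi^2\{\tau_i,\xi\}=\tfrac12 .
\end{equation}
The same criterion holds if $\xi$ is any function with a zero at $p$, since this only divides $\nu$ by the order of the zero.

At $p$ the marked line has a stable limit, which is a tree of projective lines. We call a node of this tree {\sl integral} if the weights of the points on one side of it add up to an integer.
\end{sect}

\begin{lem}
\label{nodes}
The number of indices $i$ with $j_i(p)=\infty$ does not exceed the number of integral nodes at $p$.
\end{lem}

\begin{proof}
After a finite base change, the covers degenerate at $p$ to an admissible cover of the tree \cite[Sect. 4]{HM}. This is a semistable curve; let $\Gamma$ be its dual graph. The local monodromy is unipotent, and by the Picard--Lefschetz formula the image of its logarithm is $\delta$-equivariantly isomorphic to $\mathrm{H}^1(\Gamma,\C)$. The latter is a quotient of the space of functions on the edges of $\Gamma$, oriented by means of an orientation of the tree.

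The edges over a given node form a single orbit of the covering group. This orbit is free if and only if the node is integral. A faithful character occurs in the functions on the orbit once if the orbit is free, and does not occur otherwise. So the logarithm of the monodromy has rank at most the number of integral nodes on $\HH_k$. By (\ref{decomp}), this rank is the number of $i$ with $j_i(p)=\infty$.
\end{proof}

\section{Proof of Main Results}
\label{sectmain}

We will use the following assertion, whose proof occupies Sections \ref{operators} and \ref{cusps} (see Theorem \ref{pairs}).

\smallskip
{\itshape If a split family has a signature $(a,b)$ with $a\ge4$ and $b\ge a+5$ then there are $a$ disjoint pairs of branch points, each of total weight $1$.}
\smallskip

\begin{proof}[Proof of Theorem \ref{maincyclic}]
If the theorem fails then Lemma \ref{spread} gives a split family, and hence $a$ disjoint pairs of weight $1$. All the weights add up to $a+1$. So the remaining $N-2a=b-a+2$ points have total weight $1$. Each weight is at least $1/m$, whence $b-a\le m-2$. This contradicts the hypothesis.
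\end{proof}

\begin{proof}[Proof of Theorem \ref{mainnew}]
Let $1\le k<m$ be prime to $m$. Each root of $f$ has weight $k/m$, and there is at most one further branch point. Hence
$$a_k=\left\lceil \frac{nk}{m}\right\rceil-1,\qquad b_k=a_{m-k}.$$
If $m=3,4,6$ then our assumptions on $n$ give $a_1\ge4$ and $b_1-a_1\ge5$, and Theorem \ref{maincyclic} applies.

Let $m=5$ or $m\ge7$, and suppose that the theorem fails. Take the split family of Lemma \ref{spread}. Put $k=(m-1)/2$ if $m$ is odd, $k=m/2-1$ if $4\mid m$, and $k=m/2-2$ otherwise. Then $k$ is prime to $m$ and $2\le k<m/2$. In addition, $k>m/3$ unless $m=10$, $k=3$. Since $(m,n)\ne(10,3)$, we get $nk>m$, i.e., $b_k\ge a_k\ge1$. Proposition \ref{rank} implies that $r\ge1$. Then $a_1\ge r\ge1$, i.e., $n>m$. It follows that $\lceil nl/m\rceil$ is a strictly increasing function of the integer $l$, and so
$$r\le a_1<a_k<b_k .$$
This contradicts Proposition \ref{rank}.
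\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d\mid m$ then $J(C_{f,d})$ is isogenous to an abelian subvariety of $J(C_{f,m})$. If $(m,n)=(10,3)$ then $C_{f,5}$ has the same branch locus as $C_{f,10}$, and we apply Theorem \ref{mainnew} to $C_{f,5}$. The only other case not covered by Theorem \ref{mainnew} is $m=6$, $14\le n\le24$.

In this case we are done if the branch locus of $C_{f,3}$ is transcendental. Otherwise, all the cross-ratios of the roots of $f$ are algebraic. Suppose that the theorem fails. Lemma \ref{spread} gives a split family of degree $6$ in which, for a suitable coordinate, only one branch point moves. Every $R\in\Pol_{a_1-1}$ that vanishes at this point lies in $K_1$, by Lemma \ref{kernel}. Hence $r\le1$. But $2\le a_1<b_1$, which contradicts Proposition \ref{rank}.
\end{proof}

\section{Differential operators}
\label{operators}

In this section we use the notation of Section \ref{covers}, fix $k$, and assume that
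\begin{equation}
\label{hyp}
a\ge4,\qquad b\ge a+5,\qquad K=0,\qquad \nabla^2F\subset F+\nabla F .
\end{equation}
In particular, $N\ge2a+7$. These conditions do not depend on the choice of $x$ and $t$.

\begin{sect}
The last condition in (\ref{hyp}) gives, for $0\le i\le a-1$, identities
\begin{equation}
\label{second}
x^i\ddot\Psi=A_i\dot\Psi+B_i\Psi+(G_i\Psi)',\qquad A_i,B_i\in\Pol_{a-1},\quad G_i\in\M(x).
\end{equation}
By Remark \ref{relations}(iv), $G_i=O(x^{a+1})$, and the finite poles of $G_i$ are simple and lie among the $z_j$. The coefficient of $(x-z_j)^{-2}$ in $\ddot\Psi/\Psi$ is $\mu_j(\mu_j+1)\theta_j^2$. Therefore
\begin{equation}
\label{resG}
\mathrm{Res}_{z_j}G_i=-\mu_j\theta_j^2z_j^i .
\end{equation}
For $0\le i\le a-2$ put
$$C_i=xA_i-A_{i+1}\in\Pol_a,\qquad H_i=xG_i-G_{i+1}.$$
By (\ref{resG}), $H_i\in\Pol_{a+2}$. Multiplying (\ref{second}) by $x$ and subtracting the next identity, we obtain
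$$0=C_i\dot\Psi+(xB_i-B_{i+1}-G_i)\Psi+(H_i\Psi)' .$$
Dividing by $\Psi$ and taking residues, we arrive at
\begin{equation}
\label{quad}
z_j^i\theta_j^2+C_i(z_j)\theta_j-H_i(z_j)=0\qquad\text{for all } j.
\end{equation}
Consequently, for $0\le i\le a-3$ the pair
\begin{equation}
\label{pair}
(xC_i-C_{i+1},\ H_{i+1}-xH_i)
\end{equation}
is either zero or a relation of degree $a+1$.
\end{sect}

\begin{lem}
\label{norel}
There are no relations of degree $\le a+1$.
\end{lem}

\begin{proof}
Let $(R,Q)$ be a relation of degree $e\le a+1$. Then $R\ne0$, and we may choose the coordinate so that $\deg R=e$. Put $W_i=C_iQ+H_iR\in\Pol_{a+e+2}$. By Remark \ref{relations}(iii), the pairs (\ref{pair}) are proportional to $(R,Q)$. This says that $W_{i+1}=xW_i$. So $W_{a-2}=x^{a-2}W_0$ and $\deg W_0\le e+4$.

Multiply (\ref{quad}), with $i=0$, by $R(z_j)^2$. We find that $Q^2-RW_0$ vanishes at all the $z_j$. Its degree is at most $2e+4<N$, so it is zero. In other words, $w=-Q/R$ satisfies
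$$w^2+C_0w-H_0=0 .$$
Being integral over $\M[x]$, the rational function $w$ is a polynomial. Its degree is at most $2$, because $\deg R=e$. We have $\theta_j=w(z_j)$ whenever $R(z_j)\ne0$. By Remark \ref{relations}(ii), after a change of coordinate at least $N-e\ge a+6$ of the $z_j$ are constant.

Write down (\ref{second}) in the new coordinate. If $z_j$ is constant then $\dot\Psi/\Psi$, $\ddot\Psi/\Psi$ and $G_i$ are regular at $z_j$. So $G_i\Psi'/\Psi$ is regular there as well, i.e., $G_i(z_j)=0$. Thus every $H_i$ has at least $a+6$ roots and must vanish. It follows that $G_{a-1}=x^{a-1}G_0$, whence $G_0=O(x^2)$. Since $G_0$ has at most $a+1$ finite poles, all simple, and at least $a+6$ zeros, it is zero. By (\ref{resG}), all the $z_j$ are constant. This is a contradiction.
\end{proof}

\begin{prop}
\label{operator}
\begin{itemize}
\item[(i)] After a change of coordinate, there is a nonzero $u\in\Pol_4$ such that $\theta_j^2=u(z_j)$ for all $j$.
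\item[(ii)] Let $x,t$ be any coordinates in which such a $u$ exists. Then there are $A\in\M$, $v\in\Pol_3$ and $B_0\in\M[x]$ such that
\begin{equation}
\label{pde}
\ddot\Psi=A\dot\Psi+B_0\Psi+(u\Psi'-v\Psi)' .
\end{equation}
The operator $S:R\mapsto(uR')'+vR'+B_0R$ preserves $\Pol_{a-1}$, and
\begin{equation}
\label{nabla2}
\nabla^2[R]=[\ddot R+SR]+[2\dot R+AR]^\flat\qquad\text{for all } R\in\Pol_{a-1}.
\end{equation}
\item[(iii)] In the notation of (ii), for all $j$
\begin{equation}
\label{bethe}
A\theta_j+v(z_j)=\dot\theta_j-\mu_ju'(z_j)-2\theta_j\sum_{l\ne j}\mu_l\frac{\theta_j-\theta_l}{z_j-z_l}.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{norel}, the pairs (\ref{pair}) vanish. So in every coordinate $C_i=x^iC_0$ and $H_i=x^iH_0$. Taking $i=a-2$, we see that $C_0\in\Pol_2$ and $H_0\in\Pol_4$. By (\ref{quad}),
$$\left(\theta_j+\tfrac12C_0(z_j)\right)^2=\left(H_0+\tfrac14C_0^2\right)(z_j).$$
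The change of coordinate attached to $w=-C_0/2$ in Remark \ref{relations}(ii) yields (i). We have $u\ne0$, because some $z_j$ is nonconstant.

Now suppose that $\theta_j^2=u(z_j)$ for all $j$. By (\ref{quad}) and Lemma \ref{norel}, $C_0=0$ and $H_0=u$. Thus $A_i=x^iA_0$, and since $A_{a-1}\in\Pol_{a-1}$, the polynomial $A:=A_0$ lies in $\M$. Next, $G_{i+1}=xG_i-x^iu$, and therefore
$$G_i=x^iG_0-ix^{i-1}u .$$
Taking $i=a-1$, we get $G_0=O(x^3)$. By (\ref{logder}) and (\ref{resG}), the function $v:=u\Psi'/\Psi-G_0$ has no finite poles, so $v\in\Pol_3$. Now (\ref{pde}) is the case $i=0$ of (\ref{second}).

By linearity, (\ref{second}) gives for every $R\in\Pol_{a-1}$ an identity
$$R\ddot\Psi=AR\dot\Psi+\tilde R\Psi+\left((RG_0-uR')\Psi\right)',\qquad \tilde R\in\Pol_{a-1}.$$
Subtracting $R$ times (\ref{pde}), we find that
$$\tilde R=B_0R-R'G_0+(uR')'+uR'\Psi'/\Psi=SR .$$
So the class of $R\ddot\Psi\,dx$ is $[SR]+[AR]^\flat$, which implies (\ref{nabla2}).

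To prove (iii), divide (\ref{pde}) by $\mu_j\Psi$ and take the residue at $z_j$ using (\ref{logder}). The left side gives
$$\dot\theta_j+2\theta_j\sum_{l\ne j}\frac{\mu_l\theta_l}{z_j-z_l},$$
and the right side gives
$$A\theta_j+v(z_j)+\mu_ju'(z_j)+2u(z_j)\sum_{l\ne j}\frac{\mu_l}{z_j-z_l}.$$
Since $u(z_j)=\theta_j^2$, this is (\ref{bethe}).
\end{proof}

\begin{prop}
\label{commute}
Assume in addition that $F$ has a basis $[R_1],\dots,[R_a]$ such that each plane spanned by $[R_i]$ and $\nabla[R_i]$ is $\nabla$-stable. Then:
\begin{itemize}
\item[(i)] In any coordinates as in Proposition \ref{operator}(ii), one may rescale the $R_i$ so that they lie in $\C[x]$. Then $SR_i=s_iR_i$ with $s_i\in\M$, and
$$\nabla^2[R_i]=A\nabla[R_i]+s_i[R_i].$$
\item[(ii)] One may choose $x$ and $t$ so that $u\in\C[x]$.
\end{itemize}
\end{prop}

\begin{proof}
Since $K=0$, every element of $F+\nabla F$ can be written uniquely as $[R]+[\tilde R]^\flat$. Make $R_i$ monic. By (\ref{nabla2}) and the stability assumption, $2\dot R_i+AR_i\in\M R_i$. Since $\deg \dot R_i<\deg R_i$, we get $\dot R_i=0$. Now $\nabla[R_i]=[R_i]^\flat$, and the rest of (i) follows from (\ref{nabla2}).

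Let $S_1,S_2$ be the specializations of $S$ at two general points of $T$, and $u_1,u_2\in\C[x]$ their leading coefficients. Both operators are diagonal in the basis $R_1,\dots,R_a$. So their commutator kills all the polynomials of degree $\le a-1$, in particular $1,x,x^2,x^3$. It is a differential operator of order $\le3$, and therefore it is zero. Its coefficient of $(d/dx)^3$ equals $2(u_1u_2'-u_2u_1')$. Hence $u_1$ and $u_2$ are proportional. Thus $u=\kappa u_0$ with $\kappa\in\M^*$ and $u_0\in\C[x]$. It remains to replace $t$ by $\int\sqrt\kappa\,dt$.
\end{proof}

\begin{rem}
One cannot obtain a contradiction by such local arguments alone. The curves $y^m=(x^l-e^{lt})(x^l-e^{-lt})$ with $m\mid l$ and $l$ large satisfy all the assumptions of this section for $k=1$, with $u=x^2$ and $R_i=x^{i-1}$. Their cohomology is a sum of hypergeometric local systems of rank at most $2$, many of them unitary, as in the examples of Catanese and Dettweiler \cite{CD}. We still have to use the fact that a nonconstant $j$-invariant has a pole.
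\end{rem}

\section{Degenerate fibers}
\label{cusps}

This section completes the argument of Section \ref{sectmain}.

\begin{thm}
\label{pairs}
If a split family has a signature $(a,b)$ with $a\ge4$ and $b\ge a+5$ then there are $a$ disjoint pairs of branch points, each of total weight $1$.
\end{thm}

\begin{sect}
\label{forms}
Fix such a family. By Proposition \ref{rank}, $r=a$. Hence $K=0$ and $F+\nabla F=\E_1\oplus\dots\oplus\E_a$. So (\ref{hyp}) holds and Proposition \ref{commute} applies, with $[R_i]$ spanning $F\cap\E_i$. We may therefore assume that all the $z_j$ are solutions of
\begin{equation}
\label{flow}
\dot z^2=u(z),\qquad 0\ne u\in\C[x],\quad\deg u\le4 .
\end{equation}
Regard $u$ as a binary quartic. The constant solutions of (\ref{flow}) are its roots in $\PP^1$. After a constant fractional linear substitution and a rescaling of $t$, we are in one of the following cases, where $c$ denotes a constant.
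$$
\begin{array}{c|c|c|c}
\text{multiplicities of roots} & u & \text{nonconstant solutions} & \C(X)\\ \hline
1,1,1,1 & 4x^3-g_2x-g_3 & \wp(t+c) & \C(\wp,\dot\wp)\\
2,1,1 & x^2-4 & ce^t+c^{-1}e^{-t} & \C(e^t)\\
2,2 & x^2 & ce^{\pm t} & \C(e^t)\\
3,1 & 4x & (t+c)^2 & \C(t)\\
4 & 1 & c\pm t & \C(t)
\end{array}
$$
The last column defines a smooth projective curve $X$ on which all the $z_j$ are rational functions. The field $\C(X)$ is stable under $d/dt$. Let $X^0\subset X$ be the image of the $t$-plane. Outside the proof of the next lemma we use coordinates in which no $z_j$ is identically $\infty$.
\end{sect}

\begin{lem}
\label{limits}
At a point of $X^0$ no three of the $z_j$ coincide, so the nodes of the stable limit correspond to disjoint pairs of colliding points. The stable limits at all the points of $X\setminus X^0$ have at most two nodes in total.
\end{lem}

\begin{proof}
A nonconstant solution of (\ref{flow}) satisfies $\ddot z=u'(z)/2$, so it is determined by its position and velocity at a given moment. Consider a point $x_0$, which we may assume to be finite. If $u(x_0)\ne0$ then there are two possible velocities at $x_0$ and no constant solution. If $u(x_0)=0$ then there is one constant solution and at most one nonconstant solution at $x_0$ at a given moment. This proves the first assertion.

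For the second one we go through the table. In the first case $X=X^0$.

In the second case, let $e^t\to\infty$. In the coordinate $xe^{-t}$ the nonconstant solutions have distinct limits in $\C^*$, and only the points $\pm2$ can collide. So there is at most one node. The same holds when $e^t\to0$.

In the third case, at each of the two points of $X\setminus X^0$ the two components with coordinates $xe^{t}$ and $xe^{-t}$ separate all the $z_j$. Again there is at most one node at each point.

In the fourth case the nonconstant solutions have distinct finite limits in the coordinate $(x-t^2)/2t$ as $t\to\infty$. Only $0$ and $\infty$ can collide, so there is at most one node.

In the last case the three components with coordinates $x-t$, $x/t$ and $x+t$ separate all the $z_j$. So there are at most two nodes.
\end{proof}

\begin{lem}
\label{simplepole}
The Schwarzian derivatives $\sigma_i=\{\tau_i,t\}$ lie in $\C(X)$. Their differences have at most simple poles on $X^0$.
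\end{lem}

\begin{proof}
By Proposition \ref{commute}(i), $\tau_i$ is a ratio of solutions of $\ddot\psi=A\dot\psi+s_i\psi$. Hence
$$\sigma_i=\dot A-\tfrac12A^2-2s_i .$$
View (\ref{bethe}) as a linear system over $\C(X)$ for $A$ and the coefficients of $v$. A nonzero solution of the homogeneous system would be a relation of degree $1$, so the solution is unique by Lemma \ref{norel}. Therefore $A$ and the coefficients of $v$ lie in $\C(X)$. By (\ref{pde}), so do the coefficients of $B_0$. It follows that $s_i$ and $\sigma_i$ lie in $\C(X)$.

Fix $t_0\in\C$. The functions $\sigma_i$ do not depend on the coordinate $x$, and constant fractional linear substitutions preserve the form of (\ref{flow}). So we may assume that all the $z_j(t_0)$ are finite. We have
$$s_i-s_l=\frac{(uR_i')'+vR_i'}{R_i}-\frac{(uR_l')'+vR_l'}{R_l},$$
where only $v$ depends on $t$. Thus it suffices to show that the coefficients of $v$ have at most simple poles at $t_0$.

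Suppose that the pair $(A,v)$ has a pole of order $\ge2$ at $t_0$, with leading coefficient $(A^*,v^*)\ne0$. The fractions in (\ref{bethe}) are logarithmic derivatives, so the right side of (\ref{bethe}) has at most a simple pole. Therefore
$$A^*\theta_j(t_0)+v^*(z_j(t_0))=0\qquad\text{for all } j .$$
The polynomial $(A^*)^2u-(v^*)^2$ has degree $\le6$ and vanishes at all the $z_j(t_0)$. By Lemma \ref{limits}, at least $N/2>7$ of these points are distinct. So this polynomial is zero. It follows that $A^*\ne0$ and $u=w^2$, where $w=-v^*/A^*$ has degree $\le2$. Moreover, $\theta_j=w(z_j)$ at $t_0$ for all $j$.

Each $z_j$ satisfies one of the equations $\dot z=\pm w(z)$ identically. If it satisfies $\dot z=-w(z)$ then $z_j(t_0)$ is a root of $w$, so $z_j$ is constant and also satisfies $\dot z=w(z)$. Thus $(1,-w)$ is a relation of degree $0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
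The subfields $\C(B)$ and $\C(X)$ of $\M$ have a nonconstant cross-ratio in common. So their compositum is the function field of a smooth projective curve $Y$ that covers both $X$ and the compactification of $B$. We pull the family back to $Y$.

Call a point of $X$ a {\sl cusp of $\E_i$} if $\xi^2\{\tau_i,\xi\}\to1/2$ for a local coordinate $\xi$ at this point. This makes sense, because by Lemma \ref{simplepole}
$$\{\tau_i,\xi\}=\sigma_i\,(dt/d\xi)^2+\{t,\xi\}$$
is a single-valued meromorphic function near the point. By (\ref{cuspcrit}), the poles of $j_i$ on $Y$ are exactly the points that lie over the cusps of $\E_i$. Since $j_i$ is nonconstant, every $\E_i$ has a cusp.

By Lemmas \ref{nodes} and \ref{limits}, at most two of the $\E_i$ have a cusp in $X\setminus X^0$. Since $a>2$, some $\E_i$ has a cusp in $X^0$, say at $t=t_0$. There $t-t_0$ is a local coordinate, and by Lemma \ref{simplepole} the coefficient of $(t-t_0)^{-2}$ in $\sigma_l$ does not depend on $l$. So $t_0$ is a cusp of each of $\E_1,\dots,\E_a$.

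By Lemma \ref{nodes}, the stable limit at $t_0$ has at least $a$ integral nodes. By Lemma \ref{limits}, they correspond to disjoint pairs of branch points. The total weight of such a pair is an integer strictly between $0$ and $2$, so it equals $1$.
\end{proof}

\end{document}
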